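\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\rr}{\mathbb R}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\zdd}{\mathbb Z^{2d}}
\newcommand{\m}{\mathfrak m}
\newcommand{\EE}{\mathscr E}
\newcommand{\MM}{\mathcal M}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Full range of exponents for $\tau$-Wigner distributions]
{The full range of exponents for $\tau$-Wigner distributions on modulation spaces with power weights}
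\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents for which the $\tau$-Wigner distribution maps a product of two modulation spaces with power weights into the modulation space $M^{p,q}$ with weight $1\otimes\jp{\cdot}^s$, $s<0$. The Lebesgue exponents range over $(0,\infty]$, the orders of the other weights range over $\rr$, and every endpoint is decided. Together with the known case $s\geq0$, this solves a problem formulated by Guo, Chen, Fan and Zhao, and it corrects their criterion for negative $s$. When $q<p$, the critical order contains a term that tensor products do not detect. We deduce the corresponding characterizations for Wiener amalgam spaces ($0<\tau<1$) and for pseudodifferential operators.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The distribution introduced by Wigner \cite{Wigner} is the member $\tau=1/2$ of the family
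\[
W_\tau(f_1,f_2)(x,\xi)=\int_{\rr^d}f_1(x+\tau t)\overline{f_2(x-(1-\tau)t)}e^{-2\pi i\xi\cdot t}\,dt,\qquad \tau\in[0,1].
\]
The formula $\langle OP_\tau(\sigma)f,g\rangle=\langle\sigma,W_\tau(g,f)\rangle$ turns estimates for $W_\tau$ into estimates for pseudodifferential operators. Both are naturally stated in Feichtinger's modulation spaces $M^{p,q}_\m$ \cite{Fei}. We write $\MM^{p,q}_\m$ for the closure of the Schwartz class in $M^{p,q}_\m$, and we use the power weights
\[
\m_{s,t}(z)=\jp{z_1}^s\jp{z_2}^t,\qquad \m_s(z)=\jp z^s,\qquad z=(z_1,z_2)\in\rr^{2d}.
\]
Guo, Chen, Fan and Zhao \cite{GCFZ} formulated the following problem, which they called BMM: find all $p,q,p_i,q_i\in(0,\infty]$ and all real $s,s_i,t_i$ such that
\begin{equation}\label{BMM}
W_\tau:\ \MM^{p_1,q_1}_{\m_{s_1,t_1}}(\rr^d)\times\MM^{p_2,q_2}_{\m_{s_2,t_2}}(\rr^d)\longrightarrow M^{p,q}_{1\otimes\m_s}(\rr^{2d})
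\end{equation}
is bounded. Toft \cite{Toft} gave sufficient conditions, and the unweighted problem was solved by Cordero--Nicola \cite{CN} and Cordero \cite{Cordero}. In \cite{GCFZ}, \eqref{BMM} was shown to be equivalent to a discrete inequality on $\zdd$. For a submultiplicative target weight, that is, for $s\geq0$, this inequality was then split into two inequalities on $\zd$, whose exponents are known from \cite{GFWZ}; see Subsection \ref{sub-pos}. Related multilinear problems are studied in \cite{GZ}.

The case $s<0$ corresponds by duality to symbol classes of positive smoothness. The splitting is stated for all real $s$ in \cite[Theorem 1.3]{GCFZ} (we refer throughout to the arXiv version), but its proof uses submultiplicativity, and for $s<0$ it fails. Take $p=q=p_1=q_1=1$, $p_2=q_2=\infty$ and $s_i=t_i=0$. The split conditions hold when $s<-d$, while Theorem \ref{thm-disc} below, applied to $a=\delta_0$ and $b\equiv1$, requires $s<-2d$.

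The closest sharp result for $s<0$ that we know of is the mixed-norm Hardy--Littlewood--Sobolev inequality of Benedek--Panzone \cite{BP} and Adams--Bagby \cite{AB}, whose endpoints were settled by Chen--Sun \cite{CS}. It is the continuous counterpart of the case $p=q$, $s_i=t_i=0$. In this paper we solve BMM for $s<0$ with no restriction on the other exponents.

The answer is best expressed in reciprocal exponents. Put
\[
u=\frac1p,\quad v=\frac1q,\quad \lambda=-\frac sd,\quad x_i=\frac1{p_i},\quad y_i=\frac1{q_i},\quad \al_i=\frac{s_i}d,\quad \beta_i=\frac{t_i}d,
\]
and collect the time and frequency data in $X=(x_1,x_2;\al_1,\al_2)$ and $Y=(y_1,y_2;\beta_1,\beta_2)$. With $c^\pm=\max\{\pm c,0\}$, let
\[
\al_0=\al_1+\al_2,\qquad \beta_0=\beta_1+\beta_2,\qquad \xi_i=x_i+\al_i^+,\qquad \eta_i=y_i+\beta_i^+ .
\]
Definitions made for $X$ also apply to $Y$. We call $X$ \emph{admissible} if
\[
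\al_0=0\ \text{ and }\ x_1+x_2\geq u,\qquad\text{or}\qquad \al_0>0\ \text{ and }\ x_1+x_2+\al_0>u .
\]
Set
\begin{gather*}
\gamma(x_1,x_2)=\max\{0,\ v-x_1,\ v-x_2,\ u+v-x_1-x_2\},\qquad \ka(X)=\al_1^-+\al_2^-+\gamma(\xi_1,\xi_2),\\
\theta=\min\{v,\xi_1,\xi_2\}-\min\{\al_1^+,\al_2^+\},\qquad \om=\max\{u,\eta_1,\eta_2\},\\
\Lambda=\ka(X)+\ka(Y)+(\theta-\om)^+ .
\end{gather*}
Our first theorem identifies $-d\Lambda$ as the critical value of $s$.

\begin{theorem}[Critical order for BMM]\label{thm-1}
Let $p,q,p_i,q_i\in(0,\infty]$, $s_i,t_i\in\rr$, $\tau\in[0,1]$ and $s<0$. If \eqref{BMM} holds, then $X,Y$ are admissible and $\lambda\geq\Lambda$. If $X,Y$ are admissible and $\lambda>\Lambda$, then \eqref{BMM} holds.
\end{theorem}

Thus the losses in time and in frequency add up. The term $(\theta-\om)^+$ vanishes for $p\leq q$. For $q<p$ it comes from Gabor coefficients supported on a diagonal of the time-frequency plane.

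The endpoint $\lambda=\Lambda$ depends on which configurations attain $\ka(X)$ and $\ka(Y)$. For $\al_0\geq0$ and $S\subset\{1,2\}$, define numbers $E_S=E_S(X)$ by
\[
E_{12}=\gamma(x_1,x_2)-\al_0,\qquad
E_{i}=\begin{cases}(v-x_i)^+-\al_i,&\al_0>0,\\ (v-x_i)^++\al_i^-,&\al_0=0,\end{cases}
\]
and let $E_\emptyset=v$ if $\al_0=0$ and $x_1+x_2=u$, and $E_\emptyset=0$ otherwise. The largest of these four numbers is $\ka(X)$, by Lemma \ref{lm-arith}. Put
\[
\EE(X)=\{S\subset\{1,2\}:E_S(X)=\ka(X)\}.
\]
Write $i'=3-i$. We call $X$ \emph{regular} if the following conditions, which exclude logarithmic losses, are satisfied.
\begin{itemize}
\item[(R1)] If $\ka(X)=0$, then $\sum_{i\in S}x_i\geq v$ for every nonempty $S\in\EE(X)$.
\item[(R2)] If $\al_i>0$, then the pair $(\xi_i,\ka(X))$ is neither $(v,\al_{i'}^-)$ nor $(u,v-x_{i'}-\al_{i'})$.
\end{itemize}
Consider the conditions
\begin{itemize}
\item[(A)] $X$ and $Y$ are regular;
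\item[(B)] $\sum_{i\in T}y_i+\sum_{i\in S\setminus T}x_i\geq v$ for all $S\in\EE(X)$ and $T\in\EE(Y)$;
\item[(C)] $y_i+\eta_{i'}>v$ whenever $\{i\}\in\EE(Y)$ and $\beta_{i'}>0$;
\item[(D)] $y_1+y_2\geq v$.
\end{itemize}

\begin{theorem}[Endpoint characterization of BMM]\label{thm-2}
In the setting of Theorem \ref{thm-1}, let $X,Y$ be admissible and $\lambda=\Lambda$.
\begin{itemize}
\item[(i)] If $p\leq q$ or $\theta<\om$, then \eqref{BMM} holds if and only if {\rm(A), (B), (C)} hold.
\item[(ii)] If $\theta>\om$, then \eqref{BMM} holds if and only if {\rm(D)} holds.
\item[(iii)] If $q<p$ and $\theta=\om$, then \eqref{BMM} holds if and only if {\rm(A)--(D)} hold and, for every labeling of the two input spaces with $\al_1\leq\al_2$, none of the following occurs:
\begin{itemize}
\item[(F1)] $\theta=v$, and $\eta_i=\theta$, $\beta_i>0$ for some $i$;
\item[(F2)] $\xi_2=u=\theta$ and $\al_2>0$;
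\item[(F3)] $\al_1=v-\theta>0$ and $\max\{u,\eta_1\}=\theta$;
\item[(F4)] $\eta_1=\theta$, $\beta_1>0$, and either $x_1=\theta$, or $\xi_2=\theta$ and $x_2<\beta_1$;
\item[(F5)] $\xi_2=\eta_2=\theta$ and $\beta_2>0$;
\item[(F6)] $\xi_2=y_2=\max\{u,y_1\}=\theta<v$ and $\beta_0\beta_2=0$.
\end{itemize}
\end{itemize}
\end{theorem}

For example,
\begin{equation}\label{example}
W_\tau:M^{1,2}\times M^{1,2}\longrightarrow M^{\infty,1}_{1\otimes\m_s}\quad\Longleftrightarrow\quad s\leq-d .
\end{equation}
Here $\ka(X)=0$, $\ka(Y)=\om=1/2$ and $\theta=1$, so half of the critical order is due to the term $(\theta-\om)^+$. For $p=q=1$ and $s_i=t_i=0$, part (i) gives the same exponents as the two-variable case of \cite{CS} in the range $p_i,q_i\geq1$.

Section 2 recalls the discretization from \cite{GCFZ} and some facts on Lorentz spaces. Section 3 proves the necessary conditions. Section 4 establishes vector-valued convolution estimates on $\zd$, which are iterated in Section 5 to prove sufficiency. Section 6 treats $s\geq0$, Wiener amalgam spaces and pseudodifferential operators.

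\textbf{Notations:} Constants implicit in $\ls$ and $\sim$ depend only on $d$ and the exponents. All sequences are nonnegative. For $x\in[0,\infty)$ we write $|f|_x=\|f\|_{l^{1/x}}$, so that $|f|_x$ \emph{increases} with $x$. We write $|f|_{x;U}$ for the quasi-norm over a set $U$, and $|c_\nu|_{x;\nu}$ for the quasi-norm in the index $\nu$. For $j\geq0$,
\[
N_j=2^{jd},\qquad Q_j=\{k\in\zd:\|k\|_\infty<2^j\},\qquad R_j=Q_j\setminus Q_{j-1},\qquad Q_{-1}=\emptyset .
\]

\section{PRELIMINARIES}

\subsection{Function spaces and discretization}
Fix a nonzero Schwartz function $\phi$, and let $V_\phi f(x,\xi)=\int f(t)\overline{\phi(t-x)}e^{-2\pi it\cdot\xi}dt$. The space $M^{p,q}_\m$ is defined by the quasi-norm $\big\|\|\m V_\phi f\|_{L^p_x}\big\|_{L^q_\xi}$; see \cite{GS} for exponents below $1$.

The name of a sequence on $\zd$ will indicate its weight and quasi-norm:
\[
\tilde a=\jp\cdot^{d\al_1}a,\quad\|a\|=|\tilde a|_{x_1},\qquad \tilde A=\jp\cdot^{d\beta_1}A,\quad\|A\|=|\tilde A|_{y_1},
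\]
and likewise for $b$ and $B$ with the index $2$. If $a$ is a sequence on $\zdd$, we call $a(\cdot,l)$ its $l$-th \emph{row} and put $A(l)=\|a(\cdot,l)\|$ and $\|a\|=\|A\|$; likewise for $b$. On either lattice let
\[
a*_ub(n)=|a(k)b(n-k)|_{u;k}.
\]
Note that $|a*_wb|_w=|a|_w|b|_w$.

\begin{theorem}[{\cite[Theorem 1.1]{GCFZ}}]\label{thm-disc}
For all exponents and all $\tau\in[0,1]$, \eqref{BMM} holds if and only if $|\m_s\cdot(a*_ub)|_v\ls\|a\|\|b\|$ for all sequences $a,b$ on $\zdd$.
\end{theorem}

For $\lambda>0$, summation of a geometric series turns this inequality into
\begin{equation}\label{main}
\big|N_j^{-\lambda}|a*_ub|_{v;Q_j\times Q_j}\big|_{v;j}\ls\|a\|\|b\| .
\end{equation}
It is symmetric in the labels $1,2$, and it suffices to prove it for finitely supported sequences. We use without comment H\"older's inequalities $|fg|_{x+x'}\leq|f|_x|g|_{x'}$ and $|f|_{w;U}\leq(\#U)^{(w-x)^+}|f|_x$. In our notation Minkowski's inequality reads $\big||f|_{x;\mu}\big|_{y;\nu}\leq\big||f|_{y;\nu}\big|_{x;\mu}$ for $y\leq x$. We also recall that, on $\zd$,
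\begin{equation}\label{emb}
|f|_w\ls|\jp\cdot^{d\al}f|_x\ \text{ for all }f\quad\Longleftrightarrow\quad(\al=0,\ w\leq x)\ \text{ or }\ (\al>0,\ w<x+\al).
\end{equation}

\subsection{Lorentz sequence spaces}
Let $f^*$ denote the decreasing rearrangement of $f$. For $w>0$ and $x\geq0$, the quasi-norm of the Lorentz space with exponents $1/w,1/x$ is (see \cite[Section 1.4]{Gra})
\begin{equation}\label{lor}
|f|_{(w,x)}=|N_k^wf^*(N_k)|_{x;k\geq0}\sim\big|2^n(\#\{f>2^n\})^w\big|_{x;n\in\mathbb Z}.
\end{equation}
We fix $\epsilon>0$, small in terms of the finitely many exponents used in a given proof, and set
\[
\Theta^w_mf=\sup_{k\geq0}2^{-\epsilon|k-m|}N_k^wf^*(N_k),\qquad\text{so that}\qquad|\Theta_m^wf|_{x;m}\ls|f|_{(w,x)}.
\]
The following facts are standard; (c) is a case of O'Neil's theorem on tensor products \cite{ON}.

\begin{lemma}\label{lm-lor}
Let $w>0$.
\begin{itemize}
\item[(a)] If $w=x+\al$ with $x,\al\geq0$, then $|f|_{(w,x)}\ls|\jp\cdot^{d\al}f|_x$ on $\zd$.
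\item[(b)] If $x\leq w$, then $|f|_{(w,x)}\ls\big||f(\cdot,\nu)|_{(w,x)}\big|_{w;\nu}$.
\item[(c)] If $x+x'\geq w$, then $|f\otimes g|_{(w,0)}\ls|f|_{(w,x)}|g|_{(w,x')}$.
\item[(d)] Split $f=f_++f_-$, where $f_+$ retains the $N_m$ largest values of $f$. If $0\leq w_-<w<w_+$, then $|f_\pm|_{w_\pm}\ls N_m^{w_\pm-w}\Theta_m^wf$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $(gh)^*(2n-1)\leq g^*(n)h^*(n)$ and $(\jp\cdot^{-d\al})^*(n)\sim n^{-\al}$. For (b), add the distribution functions of the $f(\cdot,\nu)$ and apply Minkowski's inequality in \eqref{lor}. For (c), apply H\"older's inequality to
\[
\#\{f\otimes g>2^n\}\leq\sum_k\#\{f>2^{k-1}\}\,\#\{g>2^{n-k}\}.
\]
For (d), bound $|f_\pm|_{w_\pm}$ by $|N_k^{w_\pm}f^*(N_k)|_{w_\pm;k}$, taken over $k\leq m$ and $k\geq m$ respectively, and sum a geometric series.
\end{proof}

\subsection{Relations between the exponents}
We shall often replace $u$ by another number $w$, keeping $v$ fixed. We then write $\ka_w$, $E_{S,w}$, $\EE_w$, ``$w$-admissible'' and ``$w$-regular''. Put $\bar\eta=y_1+y_2+\beta_0$ and $\eta^*=\max\{\eta_1,\eta_2\}$.

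\begin{lemma}\label{lm-arith}
Let $\al_0,\beta_0\geq0$. Then $\ka(X)=\max_SE_S(X)$. If $u\leq w\leq v$, then
\begin{gather}
\ka_w(Y)=\ka(Y)+(w-\om)^+,\qquad E_{12,w}(Y)=\max\{E_{12}(Y),\,w+v-\bar\eta\},\label{ar1}\\
w+v-\bar\eta\leq\ka_w(Y),\quad\text{with equality if and only if }w\geq\eta^*,\label{ar2}\\
v-\min\{\al_1,\al_2\}\leq\ka(X)+\theta,\quad\text{with equality if }\theta\geq u.\label{ar3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\xi_i-\al_i^-=x_i+\al_i$, the number $\ka(X)$ is the largest of
\[
\al_1^-+\al_2^-,\qquad v-x_i-\al_i+\al_{i'}^-\quad(i=1,2),\qquad u+v-x_1-x_2-\al_0 .
\]
Expanding $\al_i^-=\max\{0,-\al_i\}$, we find that it is the largest of $0$, $(v-x_i)^+-\al_i$ and $E_{12}$. The additional values that $E_i$ and $E_\emptyset$ may take when $\al_0=0$ do not exceed $E_{12}$. This proves the first assertion. The formula for $E_{12,w}$ is immediate. The other assertions follow from
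\[
\ka_w(Y)=\beta_1^-+\beta_2^-+(v-\min\{\eta_1,\eta_2\})^++(w-\eta^*)^+\qquad(w\leq v),
\]
from the same formula for $X$, and from $\min\{\al_1^+,\al_2^+\}-\al_1^--\al_2^-=\min\{\al_1,\al_2\}$.
\end{proof}

In particular,
\begin{equation}\label{skew}
\Lambda=2v-\min\{\al_1,\al_2\}-\bar\eta\qquad\text{if }u<v\text{ and }\theta\geq\om .
\end{equation}

\section{Necessary conditions: tests by discrete sequences}

In this section we assume \eqref{main}, and $j$ is large. Let
\[
D_j=[2^{j-3},2^{j-2})^d\cap\zd,\qquad D_j^\circ=\{n:n+Q_{j-5}\subset D_j\},\qquad\varphi_\xi=\jp\cdot^{-d\xi}1_{Q_{j-5}},
\]
and fix $o_j\in D_j^\circ$. We have $\#D_j^\circ\sim N_j$ and $|\jp\cdot^{d\al}\varphi_{x+\al}|_x\sim j^x$.

\subsection{Tests built from tensor products}

\begin{lemma}\label{lm-test}
Let $\al_0\geq0$ and $S\subset\{1,2\}$, and let $\mathcal J$ be a finite set of large integers. There are sequences $a_j,b_j$ on $\zd$, $j\in\mathcal J$, such that
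\[
\|a_j\|=\|b_j\|=1,\qquad|a_j*_ub_j|_{v;Q_j}\gtrsim N_j^{E_S},
\]
uniformly in $\mathcal J$. The $a_j$ have disjoint supports if $1\in S$, and they do not depend on $j$ if $1\notin S$. The same holds for the $b_j$ and the index $2$.
\end{lemma}

\begin{proof}
Up to normalization, use $1_{D_j}$ or $\delta_{o_j}$ for an index in $S$, and $\delta_0$ for an index outside $S$. The best of these choices gives the exponents $0$, $(v-x_i)^+-\al_i$ and $E_{12}$. If $\al_0=0$, we may also translate all the $a_j$ by $z$ and all the $b_j$ by $-z$. For large $|z|$ the weights cancel, which gives the exponent $(v-x_i)^+$ for $S=\{i\}$. If moreover $x_1+x_2=u$, the pair $1_{z+Q_L}$, $1_{-z+Q_L}$ with $L>\max\mathcal J$ gives the exponent $v$ for $S=\emptyset$.
\end{proof}

\begin{proposition}\label{pp-nec1}
$X$ and $Y$ are admissible, and $\lambda\geq\ka(X)+\ka(Y)$. If equality holds, then {\rm(A), (B), (C)} hold.
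\end{proposition}

\begin{proof}
\textbf{Test 1.} Take $a,b$ supported in the row $l=0$ and keep only the output at the origin. This gives $|f|_u\ls|\jp\cdot^{d\al_0}f|_{x_1+x_2}$ for all $f$, so $X$ is admissible by \eqref{emb}. The same argument applies to $Y$.

\textbf{Test 2.} Let $S\in\EE(X)$ and $T\in\EE(Y)$, and let $(a_j,b_j)$ and $(A_j,B_j)$ be given by Lemma \ref{lm-test}. A single $j$ shows that $\lambda\geq\ka(X)+\ka(Y)$. From now on assume equality. Take $a=\sup_ja_j\otimes A_j$ and $b=\sup_jb_j\otimes B_j$, and let $J=\#\mathcal J$. Then $\|a\|$ equals $J^{y_1}$ if $1\in T$, $J^{x_1}$ if $1\in S\setminus T$, and $1$ otherwise; likewise for $b$. The left side of \eqref{main} is $\gtrsim J^v$, which proves (B).

\textbf{Test 3.} Suppose that $\{2\}\in\EE(Y)$, $\beta_1>0$ and $y_2+\eta_1\leq v$. For $T=\{2\}$ no translation is needed in Lemma \ref{lm-test}, so $A_j=\delta_0$ and $B_j$ is supported in $D_j$. Choose distinct points $l_j$ with $\jp{l_j}^d\sim j$, and put
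\[
a=\sum_{j_0\leq j\leq J}j^{-\eta_1}a_j\otimes\delta_{l_j},\qquad b=\sum_{j_0\leq j\leq J}j^{-y_2}b_j\otimes B_j .
\]
Since $l_j+D_j\subset Q_j$, \eqref{main} gives $(\log J)^v\ls(\log J)^{y_1+y_2}$. This is false because $y_1+y_2<v$, and (C) follows.

\textbf{Test 4.} Tensoring with $(A_j,B_j)$ shows that $|a*_ub|_{v;Q_j}\ls N_j^{\ka(X)}\|a\|\|b\|$ on $\zd$. Suppose that $\ka(X)=0$ and $\emptyset\neq S\in\EE(X)$. Again no translation is needed in Lemma \ref{lm-test}, and the $a_j*_ub_j$ with $j$ even have disjoint supports. Testing on $\sup_ja_j$ and $\sup_jb_j$ gives (R1).

Next suppose that (R2) fails for $i=1$, and take $a=\varphi_{\xi_1}$. In the first alternative of (R2), take $b=\delta_0$ if $\al_2\geq0$ and $b=\delta_{o_j}$ otherwise. In the second, take $b=1_{D_j}$, so that $a*_ub=|a|_u$ on $D_j^\circ$. In each case $|a*_ub|_{v;Q_j}\gtrsim j^{\al_1}N_j^{\ka(X)}\|a\|\|b\|$, a contradiction. Hence $X$ is regular, and the same argument applies to $Y$.
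\end{proof}

\subsection{Tests supported on graphs}

\begin{proposition}\label{pp-nec2}
Let $u<v$ and $\theta\geq\om$. Then $\lambda\geq\Lambda$. If $\lambda=\Lambda$, then {\rm(D)} holds. If also $\theta=\om$, none of {\rm(F1)--(F6)} occurs.
\end{proposition}

\begin{proof}
Label the spaces so that $\al_1\leq\al_2$; then $\al_2\geq0$. Write $N=N_j$ and, in view of \eqref{skew},
\[
\mathcal R_j=\frac{|a*_ub|_{v;Q_j\times Q_j}}{N^{\Lambda}\|a\|\|b\|},\qquad\Lambda=2v-\al_1-(y_1+\beta_1)-(y_2+\beta_2).
\]
Let $a^\diamond$ be the indicator of $\{(l,l):l\in D_j\}$ and let $b^\diamond=\delta_0\otimes1_{D_j}$. Their quasi-norms are $\sim N^{\al_1+y_1+\beta_1}$ and $\sim N^{y_2+\beta_2}$, and their supports have $\sim N^2$ distinct sums. So $\mathcal R_j\sim1$ for this pair, and $\lambda\geq\Lambda$.

Let $\lambda=\Lambda$. Summing the normalized $a^\diamond$ and $b^\diamond$ over $J$ values of $j$ gives $J^v\ls J^{y_1+y_2}$, which is (D). Now let $\theta=\om$. In cases (F1)--(F5) we contradict \eqref{main} by making $\mathcal R_j$ unbounded.

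\textbf{Test for (F1).} If $i=1$, let $a(k,l)=\varphi_v(l)\delta_{l+o_j}(k)$ and $b=b^\diamond$. If $i=2$, let $a=a^\diamond$ and $b=\delta_0\otimes\varphi_v$. All sums of points of the two supports are distinct, so $|a*_ub|_v=|a|_v|b|_v$ and $\mathcal R_j\sim j^{\beta_i}$.

\textbf{Test for (F2).} Let $a=a^\diamond$ and $b=\varphi_u\otimes1_{D_j}$. Then $a*_ub(n,n')=|\varphi_u|_u$ whenever $n$ and $n'-n$ lie in $D_j^\circ$. Hence $\mathcal R_j\gtrsim j^{\al_2}$.

\textbf{Test for (F3).} Let $b=b^\diamond$, and let $a$ be supported in $Q_j\times(o+Q_{j-5})$, where $o\in\{0,o_j\}$. For $n'\in o+D_j^\circ$ we have $a*_ub(n,n')=|a(n,\cdot)|_u$. Thus
\[
\mathcal R_j\gtrsim N^{y_1+\beta_1-\theta}\,\big||a(n,\cdot)|_u\big|_{v;n}\,\|a\|^{-1}.
\]
If $\eta_1=\theta$, take $a(k,l)=\varphi_v(k)\delta_{k+o}(l)$, with $o=0$ if $\beta_1\geq0$ and $o=o_j$ otherwise. Then $\|a\|\sim j^{y_1}N^{-\beta_1^-}$ and $\mathcal R_j\gtrsim j^{v-y_1}$. If $u=\theta$, put $L=Q_{\lfloor j/2\rfloor}$ and choose disjoint sets $U_k\subset o_j+Q_{j-5}$, $k\in L$, with $\#U_k\sim Nj^{-1}\jp k^{-d}$. For $a(k,l)=\jp k^{-d\al_1}1_L(k)1_{U_k}(l)$ we get $\|a\|\ls N^{y_1+\beta_1}$ and $\mathcal R_j\gtrsim j^{v-u}$.

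\textbf{Test for (F4).} For $l\in L=Q_{\lfloor j/2\rfloor}$, let $C_l\subset Q_{j-5}$ be a cube centered at $0$ with $\#C_l\sim Nj^{-1}\jp l^{-d}$. Then $\sum_l\#C_l\sim N$. Let $z_l$, $l\in L\cup D_j$, be independent and uniformly distributed in $D_j$. A point of $D_j^\circ$ belongs to $U=\bigcup_{l\in L}(z_l+C_l)$ with probability at least
\begin{equation}\label{prob}
1-\exp\Big(-\sum_{l\in L}\#C_l/\#D_j\Big)\gtrsim1 .
\end{equation}
Fix an outcome with $\#U\gtrsim N$. If $x_1=\theta$, take $a(k,l)=1_L(l)1_{z_l+C_l}(k)$ and $b=b^\diamond$. Then $\|a\|\sim N^{\al_1+\theta}j^{-\beta_1}$ and $a*_ub\geq1$ on $U\times D_j^\circ$, so $\mathcal R_j\gtrsim j^{\beta_1}$. If $\xi_2=\theta$, take $a(k,l)=1_L(l)\jp l^{-d\theta}\delta_{z_l}(k)$ and $b=\varphi_\theta\otimes1_{D_j}$. Then $\|a\|\sim N^{\al_1}j^{y_1}$, $\|b\|\sim j^{x_2}N^{y_2+\beta_2}$, and $a*_ub\gtrsim(j/N)^\theta$ on $U\times D_j^\circ$. So $\mathcal R_j\gtrsim j^{\beta_1-x_2}$.

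\textbf{Test for (F5).} With the same cubes and random points, let $a$ be the indicator of $\{(z_l,l):l\in D_j\}$ and let $b(k,l)=1_L(l)1_{C_l}(k)$. Then $\|a\|\sim N^{\al_1+y_1+\beta_1}$ and $\|b\|\ls N^\theta j^{-\beta_2}$. At $(n,n')\in D_j^\circ\times D_j^\circ$ we have $a*_ub\geq1$ provided that $n\in\bigcup_{l\in L}(z_{n'-l}+C_l)$. The probability of this event obeys the bound \eqref{prob}. Hence $\mathcal R_j\gtrsim j^{\beta_2}$ for some outcome.

\textbf{Test for (F6).} If $\beta_0=0$, opposite translations in the second variable show that \eqref{main} also holds with $\beta_1=\beta_2=0$. So we may assume $\beta_2=0$. Fix a large integer $n$ and let $b=1_{Q_n\times Q_n}$, so that $\|b\|\sim N_n^{2\theta}$. For $n+3\leq j\leq2n$, divide $D_j$ into $K\sim N_j/N_n$ cubes of side $2^n$. Let $\mu=1$ if $y_1=\theta$. Otherwise $u=\theta$, and we let $\mu=N_n/K$.

Since $\mu K\leq N_n$, we can choose $\mu$ points in each of the $K^2$ products of two of these cubes so that all chosen points lie in distinct rows. Let $a_j$ be the indicator of the chosen points. Then $\|a_j\|\sim N_j^{\al_1+\beta_1}(\mu K^2)^{y_1}$, and $a_j*_ub\geq\mu^u$ on $D_j\times D_j$. For both values of $\mu$ this gives $\mathcal R_j\gtrsim1$. Now \eqref{main} with $a=\sum_ja_j/\|a_j\|$ yields $n^v\ls n^{y_1}$, which is false.
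\end{proof}

Propositions \ref{pp-nec1} and \ref{pp-nec2} contain all the necessary conditions in Theorems \ref{thm-1} and \ref{thm-2}.

\section{Estimates in one variable: vector-valued convolution inequalities}

\subsection{A Young type inequality}
For $x\geq0$ put
\[
\rho(x)=\min\{v,x\}+(u-x)^+,\qquad\hat x=\max\{u,\min\{v,x\}\}.
\]
Directly from the definitions,
\begin{equation}\label{gam}
\gamma(x_1,x)=(v-x)^++(\rho(x)-x_1)^+ .
\end{equation}
We call $x$ \emph{intermediate} if $v>0$ and $x$ lies strictly between $u$ and $v$. For $u<x<v$, the weak form of the next lemma is a variant of the summation lemma of Stein, Taibleson and Weiss \cite{STW}.

\begin{lemma}\label{lm-young}
Let $(a_\nu,b_\nu)$ be a family of pairs of sequences on $\zd$ or $\zdd$, let $U$ be a finite set, and put $I=\big||a_\nu*_ub_\nu|_{u;\nu}\big|_{v;U}$. Then
\begin{equation}\label{young}
I\ls(\#U)^{(v-x)^+}\big||a_\nu|_{\rho(x)}|b_\nu|_x\big|_{\hat x;\nu}.
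\end{equation}
If $x$ is intermediate, $|a_\nu|_{\rho(x)}$ may be replaced by $|a_\nu|_{(\rho(x),0)}$. Moreover, with $f(k,k',\nu)=a_\nu(k)b_\nu(k')$,
\begin{equation}\label{weak}
I\ls(\#U)^{v-w}|f|_{(w,0)}\qquad(u<w<v).
\end{equation}
\end{lemma}

\begin{proof}
At the cost of the factor $(\#U)^{(v-x)^+}$ we replace $v$ by $v_0=\min\{v,x\}$. If $v_0\geq u$, we increase $u$ to $v_0$ and use $|a*_{v_0}b|_{v_0}=|a|_{v_0}|b|_{v_0}$. If $v_0<u$, we use Minkowski's inequality, and then Young's inequality for $a^{1/u}*b^{1/u}$ in the form $|a*_ub|_{v_0}\leq|a|_{\rho(x)}|b|_{\min\{x,u\}}$. This proves \eqref{young}.

For \eqref{weak}, let $f_+$ retain the $\#U$ largest values of $f$ and let $f_-=f-f_+$. Then
\[
I\ls|f_+|_v+(\#U)^{v-u}|f_-|_u\ls(\#U)^{v-w}|f|_{(w,0)}.
\]
For $u<x<v$, the weak form of \eqref{young} follows from \eqref{weak} and Lemma \ref{lm-lor}(b). For $0<v<x<u$ it follows as above from the weak Young inequality $l^{r,\infty}*l^{r_1}\subset l^{r_2}$, where $l^{r,\infty}$ is weak $l^r$, $1<r,r_1,r_2<\infty$ and $1+1/r_2=1/r+1/r_1$; see \cite[Section 1.4]{Gra}.
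\end{proof}

\subsection{Dyadic estimates}
For a sequence $a$ on $\zd$ define
\[
\Psi_m(a)=\big|2^{-\epsilon|k-m|}|\tilde a|_{x_1;R_k}\big|_{x_1;k},\qquad\Phi_m(a)=\Psi_m(a)+\Theta_m^{x_1}\tilde a+2^{-\epsilon m}\|a\|,
\]
except that $\Phi_m(a)=\|a\|$ if $x_1=0$. The same definitions apply to $b,A,B$, each with its own exponents. These functionals are monotone, and
\begin{equation}\label{phi}
\Psi_m\leq\Phi_m,\qquad\Phi_k\leq2^{\epsilon|k-m|}\Phi_m,\qquad|\Phi_m(a)|_{x_1;m}\ls\|a\|.
\end{equation}
Let $P$ run over cubes of side $\sim2^m$ with bounded overlap. If $0\leq x''<x_1<x'$, or if $x''=x_1=0<x'$, then
\begin{equation}\label{jaw}
\big||\tilde a|_{x';P}\big|_{x'';P}\ls N_m^{x'-x_1}\Phi_m(a).
\end{equation}
This is a discrete form of Jawerth's embedding \cite{Jaw}. It is trivial for $x_1=0$. Otherwise, split $\tilde a$ as in Lemma \ref{lm-lor}(d), and bound the left side by $|\tilde a_+|_{x'}+N_m^{x'-x''}|\tilde a_-|_{x''}$.

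Divide the pairs $(k_1,k_2)\in\zd\times\zd$ into the regions $\Omega_i=\{\|k_i\|_\infty>2\|k_{i'}\|_\infty\}$, $i=1,2$, and the remaining region $\Omega_0$. Define $a*_u^hb$ like $a*_ub$, keeping only the terms with $(k,n-k)\in\Omega_h$. Suppose that $k_1+k_2\in R_m$. Then $k_1\in Q_m$ and $\jp{k_2}\sim2^m$ on $\Omega_2$, while $\jp{k_1}\sim\jp{k_2}\gtrsim2^m$ on $\Omega_0$.

For $S\subset\{1,2\}$, let $\Phi_m^S(a)$ be $\Phi_m(a)$ if $1\in S$ and $\|a\|$ otherwise. Define $\Phi_m^S(b)$ in the same way with the index $2$.

\begin{definition}
The region $\Omega_h$ has type $(w,e,S)$ if, for all families $(a_\nu,b_\nu)$ and all $m\geq0$,
\[
I_m^h:=\big||a_\nu*_u^hb_\nu|_{u;\nu}\big|_{v;R_m}\ls N_m^e\,\big|\Phi_m^S(a_\nu)\Phi_m^S(b_\nu)\big|_{w;\nu}.
\]
It has this type on cubes if $R_m$ can be replaced by $Q_m$.
\end{definition}

A type is preserved when $w$ increases or $S$ shrinks. If $e$ increases strictly, then $S$ can be replaced by any set. By \eqref{phi}, a type with $e>0$ also holds on cubes.

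\begin{lemma}[One large variable]\label{lm-LH}
Let $0\leq x\leq x_2$ and $e=(\rho(x)-x_1)^+-\al_1$. Then
\begin{equation}\label{raw}
I_m^2\ls N_m^{(v-x)^+-\al_2}\big||a_\nu|_{\rho(x);Q_m}\Phi_m(b_\nu)\big|_{\hat x;\nu}.
\end{equation}
If $e>0$, then $\Omega_2$ has type $(\hat x,\gamma(x_1,x)-\al_0,\{1,2\})$. If $e\leq0$, it has type $(\hat x,(v-x)^+-\al_2,\{2\})$, with one exception: when $e=0<\al_1$ and $x$ is not intermediate, the exponent is increased by an arbitrarily small $\delta>0$. The symmetric statements hold for $\Omega_1$.
\end{lemma}

\begin{proof}
Inequality \eqref{raw} follows from \eqref{young}. We have $|a|_{\rho(x);R_k}\ls N_k^e|\tilde a|_{x_1;R_k}$. Hence $|a|_{\rho(x);Q_m}$ is $\ls N_m^e\Phi_m(a)$ if $e>0$, is $\ls\|a\|$ if $e<0$, and is $\ls N_m^\delta\|a\|$ if $e=0$. In the first case we conclude by \eqref{gam}. If $e=\al_1=0$, then $\rho(x)\leq x_1$ and there is no loss. If $e=0<\al_1$, then $\rho(x)=\xi_1$ and $|a|_{(\xi_1,0)}\ls\|a\|$ by Lemma \ref{lm-lor}(a). So the weak form of \eqref{young} removes the loss for intermediate $x$.
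\end{proof}

\begin{lemma}[Two large variables]\label{lm-HH}
Let $X$ be admissible and labeled so that $x_2\leq x_1$.
\begin{itemize}
\item[(a)] If $u\leq w\leq\min\{v,x_2\}$, then $\Omega_0$ has type $(w,v-w-\al_0,\emptyset)$.
\item[(b)] $\Omega_0$ has type $(\hat x_2,E_{12},S)$, where $S=\{1,2\}$ if $\al_0>0$ and $S=\emptyset$ if $\al_0=0$.
\item[(c)] Let $\al_0=0<E_{12}$ and $w\geq u$, and suppose that $w>x_2$ or $w\geq v$. If $x_1<u<x_1+x_2$, then $\Omega_0$ has type $(w,E_{12},\{1,2\})$. If $x_1\geq u$ and $x_1>x_2$, it has type $(w,E_{12},\{2\})$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all sequences are supported where $\jp k\gtrsim2^m$. On $\Omega_0$ we have $a(k_1)b(k_2)\sim\jp{k_1}^{-d\al_0}\tilde a(k_1)\tilde b(k_2)$. So (a) follows from \eqref{young} with $x=w$.

Tile $\zd$ by cubes $P$ of side $2^m$, and put $P'=Q_m-P$ and $\Delta_P=(2^m+\operatorname{dist}(0,P))^d$. Apply \eqref{young} to the family $(\Delta_P^{-\al_0}\tilde a_\nu1_P,\tilde b_\nu1_{P'})$, indexed by $(\nu,P)$. By \eqref{gam}, for any $x_1',x_2'\geq0$,
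\begin{equation}\label{cubes}
I_m^0\ls N_m^{\gamma(x_1',x_2')}\big|\Delta_P^{-\al_0}|\tilde a_\nu|_{x_1';P}|\tilde b_\nu|_{x_2';P'}\big|_{\widehat{x_2'};(\nu,P)}.
\end{equation}
For (b) take $x_i'=x_i$. If $\al_0=0$, then $\hat x_2\leq x_1+x_2$, and H\"older's inequality in $P$ suffices. If $\al_0>0$, then for fixed $\nu$ and $k\geq m$ the $O(N_k/N_m)$ cubes with $\Delta_P\sim N_k$ contribute
\[
\ls N_k^{-\al_0}(N_k/N_m)^{(u-x_1-x_2)^+}\Phi_k(a_\nu)\Phi_k(b_\nu).
\]
Admissibility gives $\al_0>(u-x_1-x_2)^+$, so we can sum over $k$ using \eqref{phi}.

In the first case of (c), both $x_i$ are positive. Choose $0\leq x_i''<x_i<x_i'<u$ so close to $x_i$ that $x_1''+x_2''\geq u$ and $\gamma(x_1',x_2')=u+v-x_1'-x_2'$. Then $\widehat{x_2'}=u$. We apply H\"older's inequality in $P$, and then \eqref{jaw} to both factors.

In the second case $E_{12}=v-x_2$. Take $x_1'=x_1$, and $x_2'\in(x_2,\min\{x_1,v\})$ so close to $x_2$ that $\widehat{x_2'}\leq w$. Then $\gamma(x_1,x_2')=v-x_2'$ and $\widehat{x_2'}\leq x_1$. The quasi-norm in $P$ in \eqref{cubes} is therefore at most $\|a_\nu\|\sup_P|\tilde b_\nu|_{x_2';P'}$, and \eqref{jaw} applies with $x''=0$.
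\end{proof}

For $h\in\{0,1,2\}$ put $e_h(w)=v-w-\min\{\al_h,\al_0\}$ if $w<v$, and $e_h(w)=-\infty$ if $w\geq v$. When $\al_0\geq0$, \eqref{ar3} gives
\begin{equation}\label{eh}
e_h(w)\leq\ka(X)+\theta-w\qquad(w\geq u).
\end{equation}

\begin{proposition}[The inner variable]\label{pp-inner}
Let $X$ be admissible, $\ka=\ka(X)$ and $w\geq u$.
\begin{itemize}
\item[(a)] $\Omega_h$ has type $(w,\max\{e_h(w),\ka+\delta\},\emptyset)$ for every $\delta>0$.
\item[(b)] If $X$ is regular and $e_h(w)<\ka$, then one of the following holds:
\begin{itemize}
\item[(b1)] $\Omega_h$ has type $(w,e,\emptyset)$ for some $e<\ka$;
\item[(b2)] $\Omega_h$ has type $(w,\ka,S)$ for some nonempty $S\in\EE(X)$;
\item[(b3)] $h=0$, $\al_0=0$, $E_{12}=\ka$, $\Omega_0$ has type $(w,\ka,\emptyset)$, and either $\ka=0$, or $x_1+x_2=u$, or $u\leq x_1=x_2<v$.
\end{itemize}
\item[(c)] Suppose in {\rm(b)} that $\ka=0$, and that $w\geq v$ or $\theta<v$. Then $\Omega_h$ has type $(w,0,\emptyset)$ on cubes.
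\end{itemize}
If $h\neq0$ and $v>0$, then {\rm(a)} and {\rm(b)} hold with $\al_0\geq0$ in place of admissibility.
\end{proposition}

\begin{proof}
Let $h=2$; the case $h=1$ is symmetric. If $w<v$ and $w\leq x_2$, apply Lemma \ref{lm-LH} with $x=w$. Here $\gamma(x_1,w)=\max\{v-w,v-x_1\}$. So the resulting exponent is either at most $e_2(w)$, or it equals $v-x_1-\al_0\leq E_{12}$ and comes with $S=\{1,2\}$. A loss can occur only if $w=\xi_1$ and $\al_1>0$, and then $e_2(w)=v-x_1-\al_0\leq\ka$. This gives (a) and (b).

Otherwise $\hat x_2\leq w$, and we take $x=x_2$. The exponent is $E_{12}$ with $S=\{1,2\}$, or $(v-x_2)^+-\al_2\leq E_2$ with $S=\{2\}$. This gives (a). It also gives (b), unless $\al_1>0$, $\xi_1=\rho(x_2)$, $\ka=(v-x_2)^+-\al_2$, and $x_2$ is not intermediate. If $x_2\geq\max\{u,v\}$ or $x_2\leq\min\{u,v\}$, this is excluded by (R2). If $0=v<x_2<u$, it implies $x_1+x_2<u$ and $x_1+x_2+\al_0=u-\ka$, contrary to admissibility.

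Let $h=0$. If $w<v$ and $w\leq\min\{x_1,x_2\}$, use Lemma \ref{lm-HH}(a). Otherwise use parts (b) and (c) of that lemma. The cases with $\al_0=0$ and $E_{12}=\ka$ that part (c) does not cover are listed in (b3). In the second case of part (c) we have $E_2\geq v-x_2=E_{12}$, so $\{2\}\in\EE(X)$ if $E_{12}=\ka$.

It remains to prove (c). If $w\geq v$, Minkowski's inequality reduces the claim to a single pair $(a,b)$. We sum over the shells $R_m$, by geometric decay in case (b1) and by (R1) and \eqref{phi} in case (b2). In case (b3) we have $\al_1=\al_2=\gamma(x_1,x_2)=0$, and \eqref{young} with $x=x_2$ applies directly. If $w<v$ and $\theta<v$, then $\ka=0$ forces $\xi_i\geq v$ and hence $\al_i>0$ for $i=1,2$. By (R2), $\xi_i>v$. Thus $\EE(X)=\{\emptyset\}$, and only (b1) can occur.
\end{proof}

\subsection{Summation over the scales}

\begin{proposition}[The outer variable]\label{pp-outer}
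Let $Y$ be admissible and regular, and assume {\rm(C)}. Let $z_1,z_2\geq0$ satisfy
\begin{equation}\label{Z}
\sum_{i\in T}y_i+\sum_{i\notin T}z_i\geq v\qquad\text{for all }T\in\EE(Y).
\end{equation}
Given sequences $A_j,B_j$ on $\zd$, put $A=|A_j|_{z_1;j}$ and $B=|B_j|_{z_2;j}$ pointwise. Then, for $g\in\{0,1,2\}$,
\[
\big|N_j^{-\ka(Y)}|A_j*_u^gB_j|_{v;Q_j}\big|_{v;j}\ls\|A\|\|B\|.
\]
If $g\neq0$, $v>0$ and $\ka(Y)>0$, it is enough to assume $\beta_0\geq0$ in place of admissibility.
\end{proposition}

\begin{proof}
Write $\ka=\ka(Y)$. We apply the preceding results to $Y$ and to single pairs, so the first entry of a type is irrelevant.

\textbf{Case 1: $\ka=0$.} Then $\emptyset\in\EE(Y)$, so $z_1+z_2\geq v$. If $u\geq v$, then $|A_j*_uB_j|_{v;j}\leq A*_uB$ by Minkowski's inequality, and Proposition \ref{pp-inner}(c) applies. If $u<v$, the left side is at most $|A|_v|B|_v$. This is $\ls\|A\|\|B\|$ by \eqref{emb}, because $\beta_i\geq0$ and $\eta_i\geq v$, and (R2) gives $\eta_i>v$ when $\beta_i>0$.

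\textbf{Case 2: $\ka>0$ and $y_1+y_2<v$.} By \eqref{Z}, $E_{12}<\ka$. A type with exponent less than $\ka$ gives geometric decay in $j$. By Lemma \ref{lm-HH}(b), Lemma \ref{lm-LH} and symmetry, we may therefore assume that
\[
g=2,\qquad(v-y_2)^+-\beta_2=\ka,\qquad\beta_1>(\rho(y_2)-y_1)^+ .
\]
Then $\{2\}\in\EE(Y)$, so $0<v-y_2\leq z_1$. By (C), $r=\max\{\rho(y_2),v-y_2\}<\eta_1$. By \eqref{raw}, the $j$-th term is $\ls|A_j|_r\Phi_j(B)$. Minkowski's inequality and \eqref{emb} give $\big||A_j|_r\big|_{v-y_2;j}\leq|A|_r\ls\|A\|$, and we conclude by \eqref{phi}.

\textbf{Case 3: $\ka>0$ and $y_1+y_2\geq v$.} Apply Proposition \ref{pp-inner}(b) with $w=\max\{u,v\}$. Case (b1) is clear. In case (b2), with a set $T$, the $j$-th term is $\ls\Phi_j^T(A_j)\Phi_j^T(B_j)$. We have
\[
|\Phi_j(A_j)|_{y_1;j}\ls\|A\|,\qquad\big|\|A_j\|\big|_{\min\{y_1,z_1\};j}\leq\|A\|,
\]
and likewise for $B_j$. Since $T\neq\emptyset$, the two relevant exponents add up to at least $v$.

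In case (b3) we have $A_j*_u^0B_j\ls\tilde A_j*_u\tilde B_j$, so it suffices to prove the estimate for $*_u$ without weights. We may decrease $z_1$ and $z_2$. After doing so as specified below, we normalize $|A|_{y_1}=|B|_{y_2}=1$ and write $A_j\leq A\mu_j^{z_1}$ and $B_j\leq B\pi_j^{z_2}$, where $\sum_j\mu_j\leq1$ and $\sum_j\pi_j\leq1$ pointwise. A factor with exponent $0$ is omitted.

Suppose first that $y_1+y_2=u$. Then $\ka=v$ and $\emptyset\in\EE(Y)$, and $\{i\}\in\EE(Y)$ if $y_i=0$. So $u\geq v>0$, and by \eqref{Z} we can arrange that $z_1+z_2=v$, with $z_i=0$ if $y_i=0$. Put $F=A^{1/u}$ and $G=B^{1/u}$, so that $F*G\leq1$. By H\"older's inequality,
\[
(A_j*_uB_j)^{1/v}\leq(F\mu_j*G)^{z_1/v}(F*G\pi_j)^{z_2/v}\leq\frac{z_1}v\,F\mu_j*G+\frac{z_2}v\,F*G\pi_j .
\]
If $z_1>0$, then $y_2<u$, so the Hardy--Littlewood maximal operator $M$ is bounded on $l^{u/y_2}$. Hence
\[
\sum_jN_j^{-1}\sum_{n\in Q_j}(F\mu_j*G)(n)\ls\sum_kF(k)\,MG(-k)\ls1 .
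\]
The other term is treated in the same way.

Suppose finally that $u\leq y:=y_1=y_2<v$. Then $\ka=v-y$, and every nonempty set belongs to $\EE(Y)$. By \eqref{Z}, $\ka\leq y$ and we can take $z_1=z_2=\ka$. H\"older's inequality gives
\[
N_m^{-\ka}|A_j*_uB_j|_{v;R_m}\ls|A_j*_yB_j|_{y;R_m}\leq c_m^{1-\ka/y}(c_j'c_j'')^{\ka/y},
\]
where $c_m=|A*_yB|_{y;R_m}$, $c_j'=|A\mu_j^y|_y$ and $c_j''=|B\pi_j^y|_y$. Each of these three sequences has $|\cdot|_y\leq1$. Sum over $m\leq j$ with the factors $(N_m/N_j)^\ka$. Then apply H\"older's inequality in $j$, using $(y-\ka)+2\ka=v$.
\end{proof}

\section{Sufficient conditions: iteration in the two variables}

From now on $X,Y$ are admissible and $a,b$ are sequences on $\zdd$. Define $a*_u^{h,g}b$ by restricting the first variables to $\Omega_h$ and the second variables to $\Omega_g$, and let
\[
H_j^{h,g}=|a*_u^{h,g}b|_{v;Q_j\times Q_j}.
\]
We call $(h,g)$ \emph{good} if $|N_j^{-\Lambda}H_j^{h,g}|_{v;j}\ls\|a\|\|b\|$. Inequality \eqref{main} holds with $\lambda=\Lambda$ if all nine pairs are good.

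Suppose that $\Omega_h$ has type $(w,e,S)$ on cubes for $X$. Fix the second output variable $n'$, and apply this type to the family $(a(\cdot,l),b(\cdot,n'-l))$, where $(l,n'-l)\in\Omega_g$. We obtain
\begin{equation}\label{iter}
H_j^{h,g}\ls N_j^e|A_j*_w^gB_j|_{v;Q_j},\qquad A_j(l)=\Phi_j^S(a(\cdot,l)),\quad B_j(l)=\Phi_j^S(b(\cdot,l)).
\end{equation}
By \eqref{phi}, $|A_j|_{z_1;j}\ls A$ and $|B_j|_{z_2;j}\ls B$, where
\begin{equation}\label{zS}
z_i=x_i\quad(i\in S),\qquad z_i=0\quad(i\notin S).
\end{equation}
The right side of \eqref{iter} is a one-variable problem for $Y$, with $w$ in place of $u$.

\subsection{The critical order}

\begin{proposition}\label{pp-growth}
Let $\tilde u=\max\{u,\theta\}$. For every $\delta>0$,
\[
H_j^{h,g}\ls N_j^{\Lambda+\delta}\|a\|\|b\|,\qquad H_j^{h,0}\ls N_j^{\ka(X)+E_{12,\tilde u}(Y)^++\delta}\|a\|\|b\|.
\]
\end{proposition}

\begin{proof}
By \eqref{ar1}, $\Lambda=\ka(X)+\ka_{\tilde u}(Y)$, so for $g=0$ the second bound implies the first. By \eqref{eh} and Proposition \ref{pp-inner}(a), $\Omega_h$ has type $(\tilde u,\ka(X)+\delta/2,\emptyset)$. We use \eqref{iter}. If $g\neq0$, we conclude by Proposition \ref{pp-inner}(a) for $Y$. If $g=0$ and $Y$ is $\tilde u$-admissible, we conclude by Lemma \ref{lm-HH}(b).

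In the remaining case $g=0$, $\tilde u=\theta>u$, $\bar\eta\leq\theta$ and $y_1+y_2<\theta$. Take $w=\max\{u,y_1,y_2\}<\theta$. Then $\Omega_h$ has type $(w,\ka(X)+\theta-w,\emptyset)$. Also $Y$ is $w$-admissible and $E_{12,w}(Y)=w+v-\bar\eta\geq0$. The two exponents add up to $\ka(X)+E_{12,\theta}(Y)$, so \eqref{iter} and Lemma \ref{lm-HH}(b) give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Necessity was proved in Section 3. For $\lambda>\Lambda$, \eqref{main} follows from Proposition \ref{pp-growth} with $\delta<\lambda-\Lambda$.
\end{proof}

\subsection{The endpoint in cases (i) and (ii)}

\begin{lemma}\label{lm-sep}
Assume {\rm(A), (B), (C)} and $\theta\leq\om$. Let $w\geq u$ satisfy $e_h(w)<\ka(X)$, and suppose that $w\geq v$ or $\theta<v$.
\begin{itemize}
\item[(a)] $\Omega_h$ has a type $(w,\ka(X),S)$ on cubes for which the numbers \eqref{zS} satisfy \eqref{Z}.
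\item[(b)] Suppose also that either $w=u$, or $w\leq v$ and $w<\eta^*$. If $Y$ is $w$-admissible, or if $w\geq\theta$, then $(h,g)$ is good for every $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Proposition \ref{pp-inner} gives such a type with $S\in\EE(X)$, for which \eqref{Z} is (B). The only exception is the last alternative of (b3). There $S=\emptyset$, while $\{1\},\{2\}\in\EE(X)$ and $x_1<v$. Now (B) with the set $\{1\}$ shows that $\emptyset\notin\EE(Y)$. For nonempty $T\in\EE(Y)$, (B) with a singleton contained in $T$ gives $\sum_{i\in T}y_i\geq v$, as required.

(b) If $w>u$, then $u+v-\bar\eta<w+v-\bar\eta<\ka_w(Y)=\ka(Y)$ by \eqref{ar1} and \eqref{ar2}. It follows that $\EE_w(Y)=\EE(Y)$. It also follows that $Y$ is $w$-regular, since the second alternative of (R2) would give $\ka_w(Y)=w+v-\bar\eta$. If $Y$ is $w$-admissible, we conclude by \eqref{iter} and Proposition \ref{pp-outer}.

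Otherwise $w>u$, $\bar\eta\leq w<\eta^*$ and $y_1+y_2<w\leq v$. Hence some $\beta_i$ is negative and $\ka(Y)>0$, so Proposition \ref{pp-outer} still applies for $g\neq0$. By (B), $\{1,2\}\notin\EE_w(Y)$. Thus $E_{12,\tilde u}(Y)^+\leq E_{12,w}(Y)^+<\ka(Y)$, and $(h,0)$ is good by Proposition \ref{pp-growth}.
\end{proof}

\begin{lemma}\label{lm-skew}
Assume {\rm(D)}, $\theta\geq\om$ and $\om<w<v$. If $e=\ka(X)+\theta-w>0$ and $\Omega_h$ has type $(w,e,\emptyset)$, then $(h,g)$ is good for every $g$.
\end{lemma}

\begin{proof}
By (D), $Y$ is $w$-admissible and $E_{\emptyset,w}(Y)=0$. Since $\ka_w(Y)=\ka(Y)+w-\om>\ka(Y)$, we have $\EE_w(Y)=\{\{1,2\}\}$. As $\eta_i<w<v$, $Y$ is also $w$-regular. Apply \eqref{iter} and Proposition \ref{pp-outer} with $z_1=z_2=0$, and note that $e+\ka_w(Y)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}{\rm(i), (ii)}]
Only sufficiency remains. In (i), take $w=u$ if $u\geq v$ or $\theta<u$. Otherwise $u\leq\theta<\eta^*$, and we take $w=v$ if $\theta=v$, and $w\in(\theta,\min\{v,\eta^*\})$ if $\theta<v$. By \eqref{eh}, Lemma \ref{lm-sep} applies to every $h$.

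In (ii), take $w\in(\om,\theta)$. By \eqref{eh} and Proposition \ref{pp-inner}(a), Lemma \ref{lm-skew} applies to every $h$.
\end{proof}

\subsection{The endpoint in case (iii)}

\begin{proof}[Proof of Theorem \ref{thm-2}{\rm(iii)}]
Again only sufficiency remains. We have $u<v$ and $\theta=\om$. By (D), $\theta>0$ and $Y$ is $w$-admissible for all $w\leq v$. Lemma \ref{lm-arith} gives
\begin{equation}\label{tie}
\ka(X)=v-\theta-\min\{\al_1,\al_2\},\qquad\ka(Y)=\ka_\theta(Y)=E_{12,\theta}(Y)=\theta+v-\bar\eta .
\end{equation}

\textbf{Step 1: the case $\theta=v$.} We use Lemma \ref{lm-sep}(a), \eqref{iter} and Proposition \ref{pp-outer}, all with $w=v$. The families $\EE_v(Y)$ and $\EE(Y)$ contain the same singletons. So $Y$ is $v$-regular by (A), (D) and the absence of (F1). Condition \eqref{Z} for $T=\{1,2\}$ is (D). If $\emptyset\in\EE_v(Y)\setminus\EE(Y)$, then $\beta_0=0$ and $y_1+y_2=v=\ka(Y)$. Since $\eta^*=v$ and (F1) does not occur, $y_i=v$ and $y_{i'}=0$ for some $i$. Then $\{i'\}\in\EE(Y)$, so $z_i\geq v$, and \eqref{Z} holds for $T=\emptyset$ too.

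\textbf{Step 2: a reduction for $\theta<v$.} Assume $\theta<v$ from now on. If $e_h(\theta)<\ka(X)$, we apply Lemma \ref{lm-sep}, with $w=u$ if $\theta=u$ and with $w$ slightly smaller than $\theta$ otherwise. If $e_h(\theta)=\ka(X)$, then $\min\{\al_h,\al_0\}=\min\{\al_1,\al_2\}$. So, after relabeling, only the following cases remain:
\[
h=1\ \text{ and }\ \al_1\leq\al_2,\qquad\text{or}\qquad h=0\ \text{ and }\ \al_1=\al_2=0 .
\]
In both, $\al_2\geq0$, $\ka(X)=v-\theta-\al_1$, $x_1\geq\theta$ and $\xi_2\geq\theta$. By Lemma \ref{lm-LH} with $x=w$,
\begin{equation}\label{type1}
\Omega_1\ \text{has type}\ (w,\ka(X)+\theta-w,\{1\})\qquad\text{for }u\leq w<\min\{v,x_1,\xi_2\}.
\end{equation}

\textbf{Step 3: the case $\ka(X)>0$.} If $\min\{x_1,\xi_2\}>\theta$, then $h=1$, and we apply \eqref{type1} and Lemma \ref{lm-skew} with $w$ slightly larger than $\theta$. So assume $\min\{x_1,\xi_2\}=\theta$.

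If $h=0$, then $\Omega_0$ has type $(\theta,\ka(X),\emptyset)$ by Lemma \ref{lm-HH}(a). If $h=1$, then $\Omega_1$ has type $(\theta,\ka(X),\{1\})$ by Lemma \ref{lm-LH} with $x=\theta$, since a loss would mean that (F2) occurs. Thus \eqref{iter} holds with $w=\theta$ and $e=\ka(X)$.

By (D), the pair $(h,g)$ is good if, for $Y$ and with $\theta$ in place of $u$, the region $\Omega_g$ has a type with exponent $\ka(Y)$ and set $\{1,2\}$. By Lemmas \ref{lm-LH} and \ref{lm-HH}, this is so unless, for some $i$,
\begin{equation}\label{stuck}
g=i',\ \ \eta_i=\theta,\ \ \beta_i\geq0,\qquad\text{or}\qquad g=0,\ \ y_i=\theta,\ \ \beta_0=0 .
\end{equation}
In either case $\eta_i=\theta$, and $\{i'\}\in\EE(Y)$ by \eqref{tie}. Since $y_{i'}\leq\theta<v$, condition (B) yields
\begin{equation}\label{consB}
\{i'\}\notin\EE(X),\qquad x_i+y_{i'}\geq v .
\end{equation}
If both indices satisfy \eqref{stuck}, we choose $i=2$. If $h=0$, we relabel so that $i=2$.

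\textbf{Case 3.1: $i=2$.} By \eqref{consB}, $v-x_1-\al_1<\ka(X)$, that is, $x_1>\theta$. Hence $\xi_2=\theta$. Since (F5) does not occur, $y_2=\theta$ and $\beta_0\beta_2=0$. Since (F6) does not occur, we can choose
\[
\max\{u,y_1\}<w_-<\theta<w_+<\min\{v,x_1,\theta+\ka(X)\}.
\]
Put $a'(k,l)=\jp k^{d\al_1}\jp l^{d\beta_1}a(k,l)$ and $f(k,l)=\jp l^{d\beta_2}b(k,l)$. Lemma \ref{lm-lor}(a), (b) give $|f|_{(\theta,x_2)}\ls\|b\|$. On $R_m\times R_n$ we have
\[
a*_u^{h,g}b\ls N_m^{-\al_1}N_n^{-\beta_0}\,a'*_uf .
\]
Split $f=f_++f_-$ at its $N_j$ largest values. Let $w=w_\pm$. Since $w\leq x_1$, we have $|a'(\cdot,l)|_w\leq\tilde A(l)$. By Lemma \ref{lm-lor}(d) and \eqref{jaw},
\begin{align*}
|a'*_uf_\pm|_{v;R_m\times R_n}&\ls(N_mN_n)^{v-w}\,|f_\pm|_w\,\sup_l|\tilde A|_{w;Q_n-l}\\
&\ls(N_mN_n)^{v-w}N_j^{w-\theta}N_n^{w-y_1}\,\Theta_j^\theta f\cdot\Phi_n(A).
\end{align*}
The total exponents of $N_m$ and $N_n$ are $\ka(X)+\theta-w>0$ and $v-y_1-\beta_0=\ka(Y)>0$. Summing over $m,n\leq j$, we get $H_j^{h,g}\ls N_j^\Lambda\,\Theta_j^\theta f\cdot\Phi_j(A)$. The pair is good because $x_2+y_1\geq v$.

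\textbf{Case 3.2: $i=1$ and $y_1=\theta$.} Here $h=1$. Either $g=2$ and $\beta_1=0$, or $g=0$ and $y_2<\theta$. Lemma \ref{lm-LH}, respectively Lemma \ref{lm-HH}(c), gives $\Omega_g$ a type with exponent $\ka(Y)$ and set $\{2\}$. By \eqref{iter} with $S=\{1\}$, we get $H_j^{1,g}\ls N_j^\Lambda\|A_j\|\Phi_j(B)$. Since $y_1\leq x_1$, we have $\big|\|A_j\|\big|_{y_1;j}\ls\|a\|$. The pair is good by (D).

\textbf{Case 3.3: $i=1$ and $y_1<\theta$.} Here $(h,g)=(1,2)$ and $\beta_1>0$. By (R2) for $Y$ and \eqref{tie}, $\theta>u$. Since (F4) does not occur, $x_1>\theta$, $\xi_2=\theta$ and $y_1+x_2\geq\theta$.

For the output in $R_m\times R_n$, only the restrictions $a^{(m)}$ of $a$ to $\jp k\sim2^m$ and $b^{(n)}$ of $b$ to $\jp l\sim2^n$ matter. The $\nu$-th largest entry in row $l$ of $a^{(m)}$ is $\ls N_m^{-\al_1}\nu^{-x_1}\|a^{(m)}(\cdot,l)\|$, and $|\nu^{-x_1}|_{\theta;\nu}<\infty$. Therefore Lemma \ref{lm-lor}(a), (b) give
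\[
|a^{(m)}|_{(\theta,y_1)}\ls N_m^{-\al_1}\|a^{(m)}\|,\qquad|b^{(n)}|_{(\theta,x_2)}\ls|B|_{\theta;\{\jp l\sim2^n\}}\ls N_n^{\theta-y_2-\beta_2}\Phi_n(B).
\]
By \eqref{weak} on $\zdd$ and Lemma \ref{lm-lor}(c),
\[
|a*_u^{1,2}b|_{v;R_m\times R_n}\ls N_m^{\ka(X)}N_n^{\ka(Y)}\|a^{(m)}\|\,\Phi_n(B).
\]
Both exponents are positive, and $\big|\|a^{(m)}\|\big|_{y_1;m}\ls\|a\|$ because $y_1\leq x_1$. Summing over $m,n\leq j$ and using (D), we find that the pair is good.

\textbf{Step 4: the case $\ka(X)=0$.} Now $\al_1=v-\theta>0$ and $h=1$. By (R2), $\xi_1,\xi_2>v$, so $x_1>\theta$. Since (F3) does not occur, $\max\{u,\eta_1\}<\theta=\eta_2$. As $\emptyset\in\EE(X)$ and $y_1<v$, (B) gives $\{1\}\notin\EE(Y)$. By \eqref{tie}, this forces
\[
\beta_2<0<\beta_0,\qquad y_2=\theta,\qquad\ka(Y)=v-y_1-\beta_0 .
\]
We treat all $g$ together, and write $*_u^1$ for the restriction in the first variables only.

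Let $b^{(k)}$ be the restriction of $b$ to the rows $l\in R_k$, and put $B^{(k)}=B1_{R_k}$ and $A_m(l)=\Phi_m(a(\cdot,l))$. Split $B^{(k)}$ at its $N_m$ largest values, and split the rows of $b^{(k)}$ accordingly. Choose $\max\{u,\eta_1\}<w_-<\theta<w_+<\min\{v,x_1\}$, and let $w=w_\pm$. By \eqref{type1} and H\"older's inequality,
\[
|a*_u^1b^{(k)}_\pm|_{v;R_m\times Q_j}\ls N_m^{\theta-w}N_j^{v-w}\,|B^{(k)}_\pm|_w\,\sup_{l\in R_k}|A_m|_{w;Q_j-l}.
\]
With $K=\max\{j,k\}$, the supremum is $\ls N_j^{w-y_1}N_K^{-\beta_1}\Psi_K(A_m)$. For $k\leq j+1$ this follows from $Q_j-l\subset Q_{j+2}$ and $w>\eta_1$. For $k\geq j+2$ it holds because $\jp\cdot\sim2^k$ on $Q_j-l$. Lemma \ref{lm-lor}(d) now gives
\[
|a*_u^1b^{(k)}|_{v;R_m\times Q_j}\ls N_j^{v-y_1}N_K^{-\beta_1}\Psi_K(A_m)\,\Theta_m^\theta B^{(k)}.
\]
Since $y_1\leq x_1$, we have $|\Psi_K(A_m)|_{y_1;m}=\Psi_K(|A_m|_{y_1;m})\ls\Phi_K(A)$. Also $|\Theta_m^\theta B^{(k)}|_{y_2;m}\ls N_k^{-\beta_2}\Phi_k(B)$. By (D) we can sum over all $m$, and obtain
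\[
|a*_u^1b^{(k)}|_{v;\zd\times Q_j}\ls N_j^{v-y_1}N_K^{-\beta_1}N_k^{-\beta_2}\Phi_K(A)\Phi_k(B).
\]
Because $\beta_2<0<\beta_0$, the factor $N_K^{-\beta_1}N_k^{-\beta_2}$ decays geometrically as $k$ moves away from $j$. Summation over $k$ gives $H_j^{1,g}\ls N_j^\Lambda\Phi_j(A)\Phi_j(B)$, and (D) shows that the pair is good.
\end{proof}

\section{Complements: nonnegative orders, amalgam spaces and operators}

\subsection{The case $s\geq0$}\label{sub-pos}
Here $\m_s$ is submultiplicative up to a constant, and \cite[Theorem 1.2]{GCFZ} applies. For $p\geq q$, it says that \eqref{BMM} is equivalent to the embeddings $l^{p_i}_{s_i},\,l^{q_i}_{t_i}\subset l^q_s$ on $\zd$, $i=1,2$. These are decided by \eqref{emb}. For $p<q$, it says that \eqref{BMM} is equivalent to
\[
l^{p_1/p}_{ps_1}*l^{p_2/p}_{ps_2}\subset l^{q/p}_{ps}\qquad\text{and}\qquad l^{q_1/p}_{pt_1}*l^{q_2/p}_{pt_2}\subset l^{q/p}_{ps}.
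\]
The exponents for these inclusions are listed in \cite[Theorem 1.1]{GFWZ} when $p_i,q_i\geq p$. This restriction is harmless. Indeed, for $r\leq1$ a linear map from a weighted $l^r$ space into a Banach space is bounded exactly when it is bounded on the normalized unit vectors. So $p_i$ and $q_i$ may be replaced by $\max\{p_i,p\}$ and $\max\{q_i,p\}$. Together with Theorems \ref{thm-1} and \ref{thm-2}, this decides \eqref{BMM} for every choice of exponents.

\subsection{Wiener amalgam spaces}
Let $W(\mathscr FL^p,L^q_{\m_s})$ be the image of $M^{p,q}_{1\otimes\m_s}$ under the Fourier transform.

\begin{theorem}
For $\tau\in(0,1)$, Theorems \ref{thm-1} and \ref{thm-2} remain true if the target space in \eqref{BMM} is replaced by $W(\mathscr FL^p,L^q_{\m_s})(\rr^{2d})$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.4]{GCFZ}, this boundedness is equivalent to the inequality in Theorem \ref{thm-disc}, with the target weight and the weight of $b$ composed with invertible dilations in each variable. Such dilations change power weights only by bounded factors.
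\end{proof}

For $\tau=0,1$ the amalgam problem leads to a different discrete inequality, which we do not treat here.

\subsection{Pseudodifferential operators}

\begin{theorem}\label{thm-op}
Let $1\leq p,q,p_i,q_i\leq\infty$, $s_i,t_i\in\rr$, $r>0$ and $\tau\in[0,1]$. Set $u=1-1/p$, $v=1-1/q$, $\lambda=r/d$, and
\[
X=\Big(1-\frac1{p_2},\frac1{p_1};-\frac{s_2}d,\frac{s_1}d\Big),\qquad Y=\Big(1-\frac1{q_2},\frac1{q_1};-\frac{t_2}d,\frac{t_1}d\Big).
\]
Then $OP_\tau(\sigma):\MM^{p_1,q_1}_{\m_{s_1,t_1}}\to M^{p_2,q_2}_{\m_{s_2,t_2}}$ is bounded for every $\sigma\in M^{p,q}_{1\otimes\m_r}(\rr^{2d})$ if and only if $X,Y$ are admissible and either $\lambda>\Lambda$, or $\lambda=\Lambda$ and the conditions of Theorem \ref{thm-2} hold. In that theorem, $p\leq q$ and $q<p$ are to be read as $u\geq v$ and $u<v$.
\end{theorem}

\begin{proof}
By \cite[Proposition 6.1]{GCFZ}, the stated property is equivalent to the boundedness of
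\[
W_\tau:\MM^{p_2',q_2'}_{\m_{-s_2,-t_2}}\times\MM^{p_1,q_1}_{\m_{s_1,t_1}}\longrightarrow M^{p',q'}_{1\otimes\m_{-r}},
\]
where the primes denote conjugate exponents. Apply Theorems \ref{thm-1} and \ref{thm-2}.
\end{proof}

For instance, \eqref{example} shows that every symbol in $M^{1,\infty}_{1\otimes\m_r}(\rr^{2d})$ gives a bounded operator from $M^{1,2}$ to $M^{\infty,2}$ if and only if $r\geq d$.

\end{document}
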